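\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\title{Prescribing the magnetization plateaus of Heisenberg chains\\
with periodic intersite interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which plateau widths can occur in the zero-temperature magnetization curve of a spin-$\frac12$ antiferromagnetic Heisenberg chain whose interactions have period $p$. For every $p$, arbitrary nonnegative widths can be prescribed at the values $p(\frac12-m)=\mbox{integer}$, provided that they are symmetric under $m\to-m$ and that their sum is less than twice the saturation field. These conditions are also necessary. In particular, any symmetric selection of the allowed plateaus can be opened while all the others remain exactly closed. The result holds for all anisotropies $-1<\Delta\le1$, and periodic longitudinal fields remove the symmetry condition. The proof involves no small parameter. From the limit of decoupled clusters we extract a topological degree, which controls the coupled chain.
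\end{abstract}

A plateau in the magnetization curve is one of the most visible effects of quantum fluctuations in a one-dimensional magnet. Periodic modulation of the exchange is a simple way to produce plateaus, and much work has gone into computing them for given interactions. Here we address the inverse question: which collections of plateaus can such a modulation produce, and with which widths?

We study a ring of $N=pL$ spins $\frac12$, with $p\ge2$ and $L\to\infty$ through multiples of $4$, described by
\begin{equation}\label{H}
H=H_0-h\sum_{n=1}^N s^z_n,\qquad
H_0=\sum_{n=1}^N J_n\left(s^x_ns^x_{n+1}+s^y_ns^y_{n+1}+\Delta_ns^z_ns^z_{n+1}\right)+\sum_{n=1}^N v_ns^z_n .
\end{equation}
All coefficients have period $p$, and
\[
J_n\ge0,\qquad -1<\Delta_n\le1,\qquad v_1+\dots+v_p=0 .
\]
The main example is the Heisenberg chain, $\Delta_n=1$, $v_n=0$. The choice $\Delta_n=0$ gives the $XX$ chain. Let $m(h)$ be the ground-state magnetization per site in the thermodynamic limit. We write $R=h_+-h_-$ for the distance between the upper and lower saturation fields. We write $W_k$ for the width of the plateau at
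\begin{equation}\label{oya}
m=\frac kp-\frac12,\qquad k=1,\dots,p-1,
\end{equation}
with $W_k=0$ if that plateau is absent. For $v_n=0$, spin reversal gives $W_k=W_{p-k}$ and $R=2h_+$.

The values (\ref{oya}) are those singled out by Oshikawa, Yamanaka and Affleck \cite{OYA}. Their criterion does not say which of the plateaus appear. Derzhko \cite{D} examined the limit in which one interaction per period vanishes, so that the chain falls into clusters. He obtained the plateaus of the $XX$ chain for $p=2,3,4$ and of the Heisenberg chain for $p=2$, and noticed that an allowed plateau can be missing for special interactions. Coupled Heisenberg and $XXZ$ chains have been treated by bosonization, series expansions and numerical diagonalization \cite{CG,Ho,CHS}. Rigorous perturbation theory \cite{Ya} preserves a plateau of the clusters when the coupling between them is small enough. A complete answer to the inverse question is known for free particles. Garnett and Trubowitz \cite{GT} showed that the gap lengths of Hill's operator can be prescribed, and Korotyaev \cite{Ko} did so for periodic Jacobi matrices, which describe the $XX$ chain. These results rest on one-particle spectral theory, and we know of no counterpart for an interacting chain. We prove the following one.

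\medskip\noindent
{\bf Theorem.} {\it Fix $p\ge2$, anisotropies $\Delta_1,\dots,\Delta_p\in(-1,1]$, and numbers $r>0$ and $w_1,\dots,w_{p-1}\ge0$. Call a chain {\rm(\ref{H})} a solution if $R=r$, if $W_k=w_k$ for all $k$, and if it has no other plateau with $|m|<\frac12$.

{\rm(A)} Let $w_k=w_{p-k}$. A solution with $v_n=0$ and all $J_n>0$ exists if and only if
\begin{equation}\label{cond}
w_1+\dots+w_{p-1}<r .
\end{equation}
These solutions then form a compact set whose Hausdorff dimension is at least the number of $k<p/2$ with $w_k>0$.

{\rm(B)} If the fields $v_n$ are allowed, the same holds without the symmetry assumption, and the dimension is at least the number of all $k$ with $w_k>0$.

{\rm(C)} If $w_1+\dots+w_{p-1}=r$, then in either setting there is a solution made of decoupled clusters. If moreover all $w_k>0$, it can be chosen with exactly one vanishing interaction per period.}
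\medskip

The idea is to attach a phase to each plateau. The widths and phases together provide exactly as many real numbers as the chain has parameters. On the set of decoupled chains they define a map between spheres of equal dimension. We find its degree for the $XX$ chain, carry the degree to other anisotropies, and then restore the missing interaction.

We first need two inequalities for finite rings. Put $\nu_n=s^z_n+\frac12$, and let $E_N(M)$ be the lowest eigenvalue of $H_0$ in the sector $\sum_n\nu_n=M$. Let $\gamma_N(M)$ be the distance between the two lowest eigenvalues in that sector, counted with multiplicity, and set
\[
\mu_N(M)=E_N(M)-E_N(M-1),\qquad D_N(M)=\mu_N(M+1)-\mu_N(M).
\]
The inequalities are
\begin{equation}\label{gap}
0\le D_N(M)\le2\gamma_N(M),\qquad 0<M<N .
\end{equation}
The first is the convexity theorem of Jiang \cite{Ji} and Wei \cite{We}, whose argument we recall because the second uses the same tool. That tool goes back to the work of Borcea, Br\"and\'en and Liggett on the exclusion process \cite{BBL}. Other gap bounds derived from zero-free regions can be found in \cite{RT,BGLW,We}.

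Rotate every second spin by $\pi$ about the $z$ axis, so that the nonzero off-diagonal elements of $H_0$ become $-J_n/2$. We keep this basis throughout. Identify the state with up spins on the set $S$ with the monomial $\prod_{n\in S}z_n$. A polynomial is called stable if it does not vanish when all its variables have positive imaginary parts. We use two published facts.
\begin{itemize}
\item[i)] A linear operator $T$ on polynomials of degree at most one in each $z_n$ sends stable polynomials to stable ones or to zero, if its symbol $T\prod_n(z_n+u_n)$ is stable in $(z,u)$ \cite{BB}.
\item[ii)] A quadratic form with nonnegative coefficients and exactly one positive eigenvalue is stable \cite{COSW}.
\end{itemize}
Up to a positive factor, the exponential of $-t$ times one bond term has the two-site symbol
\[
z_1z_2+u_1u_2+\alpha(z_1u_2+z_2u_1)+\beta(z_1u_1+z_2u_2),\qquad
\alpha\pm\beta=e^{(\Delta\pm1)Jt/2}.
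\]
The eigenvalues of its Hessian are $1+\alpha+\beta$, $1-\alpha-\beta$, $\alpha-\beta-1$ and $\beta-\alpha-1$. For $t\ge0$ and $|\Delta|\le1$ only the first is positive. The other sites contribute stable factors $z_n+u_n$, and longitudinal fields multiply the variables by positive numbers. By the Trotter formula and Hurwitz's theorem, the invertible operator $e^{-tH_0}$ preserves stability.

Apply it to $\prod_n(1+z_n)$ and set all $z_n=z$. The resulting polynomial $\sum_Mb_M(t)z^M$ has only real zeros, so Newton's inequalities give $b_M^2\ge b_{M-1}b_{M+1}$. Here $b_M(t)$ is the expectation of $e^{-tH_0}$ in the sum of all basis states of sector $M$. That sector has a nonnegative ground state, so $t^{-1}\ln b_M(t)\to-E_N(M)$. This proves $D_N(M)\ge0$. The argument applies equally to open chains.

For the second inequality we may assume, by continuity, that all $J_n>0$. By the Perron--Frobenius theorem, sector $M$ then has a unique normalized ground state $\psi$ with positive coefficients, and $\gamma=\gamma_N(M)>0$. Add a constant and a uniform field to $H_0$ so that $E_N(M)=0$ and $E_N(M\pm1)=D_N(M)/2$. By convexity, all levels outside sector $M$ are at least $D_N(M)/2$.

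Suppose that $\gamma<D_N(M)/2$, and let $\phi$ be a real eigenvector with eigenvalue $\gamma$. The rational function $\phi/\psi$ is not constant, so there is a point $u$ with all $\operatorname{Im}u_n<0$ at which $\psi(u)\ne0$ and $\phi(u)/\psi(u)$ is not real. The polynomial $f=\prod_n(1+u_nz_n)$ is stable, and its overlaps with $\psi$ and $\phi$ are $\psi(u)$ and $\phi(u)$. Hence the polynomials
\[
g_t=\frac{e^{-tH_0}f}{\psi(u)}=\psi+e^{-\gamma t}(\chi_1+i\chi_2)+o(e^{-\gamma t}),\qquad t\to\infty,
\]
are stable. Here $\chi_1,\chi_2$ are real vectors of sector $M$ orthogonal to $\psi$, and $\chi_2\ne0$.

A stable polynomial $g$ satisfies $\operatorname{Im}(\partial_ng/g)\le0$ when all $\operatorname{Im}z_j>0$, because it has no root in $z_n$ in the upper half-plane. By continuity this also holds at real points where $g\neq0$. Using it for $g_t$ at $z=\pm x$, with all $x_n>0$, we obtain
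\[
\partial_n(\chi_2/\psi)(x)\le0,\qquad \partial_n(\chi_2/\psi)(-x)\le0 .
\]
Since $\chi_2$ and $\psi$ are homogeneous of the same degree, these two numbers are opposite, and so both vanish. Thus $\chi_2$ is a multiple of $\psi$, a contradiction. This completes the proof of (\ref{gap}).

The phase of a plateau comes from the Lieb--Schultz--Mattis twist \cite{LSM}. Whenever the ground state $\psi$ of sector $M$ is unique, put
\[
Z_N(M)=\langle\psi|U|\psi\rangle,\qquad U=\exp\Big(\frac{2\pi i}N\sum_{n=1}^Nns^z_n\Big).
\]
This expectation has been used to define the polarization \cite{Re} and to distinguish gapped phases \cite{NT,Ta}. Let $\bar J$ be the mean of the $J_n$. Since $\psi$ can be taken real, the energy of $U\psi$ exceeds $E_N(M)$ by
\[
\Big(1-\cos\frac{2\pi}N\Big)\sum_nJ_n\langle s^x_ns^x_{n+1}+s^y_ns^y_{n+1}\rangle\le\frac{\pi^2\bar J}N .
\]
The same excess is at least $\gamma_N(M)(1-|Z_N(M)|^2)$. By (\ref{gap}),
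\begin{equation}\label{twist}
D_N(M)\left(1-|Z_N(M)|^2\right)\le\frac{2\pi^2\bar J}N .
\end{equation}
Note that, again by (\ref{gap}), $Z_N(M)$ is defined whenever $D_N(M)>0$. Translation by $p$ sites multiplies $U$ by $e^{\pm2\pi iM/L}$ in sector $M$, so $Z_N(M)=0$ unless $L$ divides $M$. Summing (\ref{twist}) gives
\begin{equation}\label{lip}
|\mu_N(M)-\mu_N(M')|\le2\pi^2\bar J\,\frac{|M-M'|}N
\qquad\mbox{for }(k-1)L<M,M'\le kL,\quad k=1,\dots,p.
\end{equation}

This estimate controls the thermodynamic limit. Write $\lambda$ for the collection of coefficients in $H_0$, and allow the ring of $N$ sites to have coefficients $\lambda_N\to\lambda$. Cutting the ring into long open blocks shows that the ground-state energy of $H$ per site converges to its limiting value at $\lambda$. This energy is concave in $h$, so the magnetization
\[
m_N(h)=\frac1N\,\#\{M:\mu_N(M)<h\}-\frac12
\]
converges to $m(h)$ at every point of continuity. The numbers $\mu_N(M)$ are nondecreasing in $M$, and they are bounded because $\mu_N(1)$ and $\mu_N(N)$ are. Therefore $\mu_N(\lceil\rho N\rceil)\to\mu(\rho)$ at every point of continuity of $\mu$, the generalized inverse of the function $m+\frac12$.

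Plateaus of $m$ are jumps of $\mu$. By (\ref{lip}), $\mu$ is Lipschitz between consecutive multiples of $1/p$, so every plateau with $|m|<\frac12$ is at one of the values (\ref{oya}). The bound (\ref{lip}) also carries the convergence to the ends of these intervals:
\[
\mu_N(kL)\to\mu(k/p-0),\qquad \mu_N(kL+1)\to\mu(k/p+0).
\]
Consequently
\begin{equation}\label{conv}
D_N(kL)\to W_k(\lambda),\qquad \mu_N(N)-\mu_N(1)\to R(\lambda).
\end{equation}
Because this holds for every sequence $\lambda_N\to\lambda$, the functions $W_k$ and $R$ are continuous and the convergence is uniform on compact sets.

Uniform trial states with one up spin or one down spin give $R\ge\frac2p\sum_{n=1}^pJ_n(1+\Delta_n)$. If all $J_n$ vanish, then $R=\max v_n-\min v_n$. Thus $R>0$ unless $H_0=0$.

A common positive rescaling of $J$ and $v$ does not change $W_k/R$ or $Z_N$. We therefore restrict $(J,v)$ to the set
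\[
B=\Big\{(J,v):\ J_n\ge0,\ \ \sum_{n=1}^pv_n=0,\ \ \sum_{n=1}^p(J_n+|v_n|)=1\Big\},
\]
with $v=0$ in setting (A). In setting (A) this is a simplex of dimension $d=p-1$. In setting (B) it is the join of that simplex with a sphere of dimension $p-2$, hence a closed ball of dimension $d=2p-2$. In both settings the boundary sphere $\partial B$ consists of the chains in which some $J_n$ vanishes.

The widths and phases will take values in a real vector space $Y$ of the same dimension $d$. In setting (B), $Y$ has complex coordinates $y_1,\dots,y_{p-1}$. In setting (A), it has complex coordinates $y_k$ for $1\le k<p/2$ and, if $p$ is even, one real coordinate $y_{p/2}$. We use the norm
\[
\|y\|=\sum_{k=1}^{p-1}|y_k|,
\]
where in setting (A) $|y_k|$ means $|y_{p-k}|$ for $k>p/2$. The real coordinate is appropriate because, for $v=0$, spin reversal preserves $H_0$ and turns $U$ into $U^{-1}$, so that $Z_N(N/2)$ is real.

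We now examine the decoupled chains. Suppose that $J_a=0$, where $0\le a<p$ and $J_0=J_p$. The ring consists of $L$ copies of the cluster on the sites $a+1,\dots,a+p$. Let $\varepsilon_k$ be the difference between the lowest cluster energies with $k$ and with $k-1$ up spins. Convexity gives $\varepsilon_1\le\dots\le\varepsilon_p$, so $\mu_N(M)=\varepsilon_k$ for $(k-1)L<M\le kL$. Hence
\begin{equation}\label{cluster}
W_k=D_N(kL)=\varepsilon_{k+1}-\varepsilon_k,\qquad \sum_{k=1}^{p-1}W_k=R\qquad\mbox{on }\partial B .
\end{equation}

If $W_k>0$, the ground state of sector $kL$ is unique by (\ref{gap}). It is the product of cluster ground states with $k$ up spins. Let $X_k$ be the expectation of $\hat X=\sum_{n=a+1}^{a+p}n\nu_n$ in that cluster state. Then
\begin{equation}\label{phase}
Z_N(kL)=e^{-i\pi(N+1)/2}\,e^{i\pi k(L-1)}\big\langle e^{2\pi i\hat X/N}\big\rangle^L=\omega_k+O(1/L),
\qquad \omega_k=-i(-1)^ke^{2\pi iX_k/p},
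\end{equation}
where the constant in the error depends only on $p$. Define $\Phi:\partial B\to Y$ by
\[
\Phi_k=\frac{W_k}R\,\omega_k ,
\]
with $\Phi_k=0$ when $W_k=0$. With the same convention, the function $(W_k/R)Z_N(kL)$ is jointly continuous in $(J,v)\in\partial B$ and in the anisotropies. Indeed, a unique ground state varies continuously, and $|Z_N|\le1$. By (\ref{phase}), $\Phi_k$ is a uniform limit of these functions, so it is jointly continuous too. By (\ref{cluster}), $\Phi$ maps $\partial B$ into the unit sphere of $Y$. We claim that
\begin{equation}\label{deg}
\deg\Phi=\pm1 .
\end{equation}
For $d=1$ this means that $\Phi$ is a bijection between two-point sets.

Consider first the $XX$ chain. After the Jordan--Wigner transformation, the $\varepsilon_j$ are the eigenvalues of the $p\times p$ tridiagonal matrix $A$ with diagonal entries $v_n$ and off-diagonal entries $-J_n/2$. If they are distinct and $\varphi_j$ are the normalized real eigenvectors, then
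\[
\xi_j\equiv X_j-X_{j-1}=\sum_nn\,\varphi_j(n)^2 .
\]
Take a point $\lambda\in\partial B$ at which only $J_p$ vanishes. Its matrix $A$, on the sites $1,\dots,p$, is irreducible and has simple spectrum. We show that no other point $\lambda'\in\partial B$ has the same image.

Suppose that $\Phi(\lambda')=\Phi(\lambda)$, and let $J'_a=0$ with $0\le a<p$. Rescale $\lambda'$ so that $R'=R$. The traceless matrices $A$ and $A'$ then have the same level spacings, and so the same spectrum. Furthermore $X'_k\equiv X_k\pmod p$ for all $k$. Here we use $X'_p-X_p=ap$ and, in setting (A), the spin-reversal identity $X_{p-k}=X_p-X_k$. Thus
\[
\xi'_j=\xi_j+pl_j,\qquad l_j\in\mathbb Z,\qquad \sum_jl_j=a .
\]
Assume that some $l_j\ne0$. The set $S=\{j:l_j>0\}$ then has $s$ elements with $0<s<p$, and $\sum_{j\in S}l_j\ge\max(s,a)$. The sum $\sum_{j\in S}\xi_j$ is the trace of the position matrix against an orthogonal projection of rank $s$, and likewise for $\xi'$. The diagonal entries of such a projection lie in $[0,1]$ and add up to $s$. Therefore
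\[
\sum_{j\in S}\xi_j>1+\dots+s,\qquad
\sum_{j\in S}\xi'_j\le(a+p-s+1)+\dots+(a+p).
\]
The first inequality is strict because the projection onto the first $s$ sites does not commute with the irreducible matrix $A$. Subtracting, we get
\[
p\max(s,a)<sa+(p-s)s\le p\max(s,a),
\]
which is impossible. Hence $\xi'_j=\xi_j$ for all $j$, and $a=0$. Since $a$ labelled an arbitrary vanishing bond, $A'$ is irreducible as well. This computation reflects the tiling of a torus by $p$ permutohedra, known from the degenerate periodic Toda lattice \cite{vM,Ay}.

It remains to see that the $\varepsilon_j$ and $\xi_j$ determine $A$. This is the injectivity part of a theorem of Bloch, Flaschka and Ratiu \cite{BFR}, and we include a short proof. For $t\in\mathbb R^p$ set
\[
\tau_l(t)=\sum_{|S|=l}\ \prod_{j\in S}e^{t_j}\prod_{i,j\in S,\ i<j}(\varepsilon_i-\varepsilon_j)^2,
\qquad \Psi(t)=\sum_{l=1}^{p-1}\ln\tau_l(t).
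\]
The eigenvalue equation gives $\varphi_j(n)=\varphi_j(1)q_{n-1}(\varepsilon_j)$, where $q_{n-1}$ is a polynomial of degree exactly $n-1$. Take $t_j=\ln\varphi_j(1)^2$. Up to a factor independent of $S$, the term $S$ in $\tau_l(t)$ is then the squared determinant of $(\varphi_j(n))_{j\in S,\,n\le l}$. The Cauchy--Binet formula yields
\[
\frac{\tau_l(t+\sigma)}{\tau_l(t)}=\det\Big(\sum_je^{\sigma_j}\varphi_j(n)\varphi_j(n')\Big)_{n,n'\le l}.
\]
Differentiating at $\sigma=0$ and summing over $l$, we find
\[
\partial_j\Psi(t)=\sum_{l=1}^{p-1}\sum_{n\le l}\varphi_j(n)^2=p-\xi_j .
\]
Thus $\Psi$ has the same gradient at the points $t$ and $t'$ belonging to $A$ and $A'$. Every $\ln\tau_l$ is convex, and $\ln\tau_1$ is strictly convex along every line not parallel to $(1,\dots,1)$. So $t'-t$ is a constant vector, and it vanishes because $\sum_je^{t_j}=\sum_je^{t'_j}=1$. A tridiagonal symmetric matrix with negative off-diagonal entries is determined by its eigenvalues and the weights $\varphi_j(1)^2$, through the recurrence for the associated orthogonal polynomials. Hence $A'=A$, and $\lambda'=\lambda$ as points of $B$.

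The points $\lambda$ just considered form an open subset of $\partial B$, on which $\Phi$ is injective. By invariance of domain, $\Phi$ is a local homeomorphism there. The value $\Phi(\lambda)$ has a single preimage, with local degree $\pm1$. This proves (\ref{deg}) for the $XX$ chain.

For other anisotropies no diagonalization is needed. Replace $\Delta_n$ by $\theta\Delta_n$ with $0\le\theta\le1$. The anisotropies stay in $(-1,1]$, and $\Phi$ changes continuously through maps into the unit sphere. So (\ref{deg}) holds in general, and in particular for the Heisenberg chain.

A map of nonzero degree is onto, which gives the first assertion of (C). For the second, let all $w_k>0$. Prescribe the phases of the complex coordinates so that the corresponding $X_k$, together with $1$, are linearly independent over the rationals. If a second bond vanished, the cluster would split into two pieces. Each of the distinct numbers $\varepsilon_j$ would then be the cost of raising a spin in one definite piece. Over the set $S$ of indices belonging to one piece, the differences $\xi_j=X_j-X_{j-1}$ add up to the sum of its site labels, which is an integer. In setting (B), take the piece with $p\notin S$. In setting (A), take the piece with $\lceil p/2\rceil\notin S$, and note that both $S$ and $\xi_j$ are invariant under $j\to p+1-j$. Either way we obtain a nontrivial integer relation among $1$ and the chosen $X_k$, a contradiction. This proves (C).

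We can now restore the coupling between the clusters. On the whole of $B$ define
\[
F_{k,N}=\frac{W_k}R\,\frac{Z_N(kL)}{\max\{|Z_N(kL)|,\frac12\}},
\]
with $F_{k,N}=0$ when $W_k=0$. Where $W_k>0$, the ground state of sector $kL$ is unique: in the interior of $B$ by the Perron--Frobenius theorem, and on $\partial B$ by (\ref{gap}) and (\ref{cluster}). Hence $F_{k,N}$ is continuous on $B$. By (\ref{phase}), it converges to $\Phi_k$ uniformly on $\partial B$. Moreover, (\ref{twist}) and the uniform convergence in (\ref{conv}) provide numbers $\eta_N\to0$ such that
\begin{equation}\label{eta}
\frac{W_k}R\left(1-|Z_N(kL)|^2\right)\le\eta_N
\qquad\mbox{at all points of $B$ with }W_k>0 .
\end{equation}

Assume (\ref{cond}), and choose $y\in Y$ with $|y_k|=w_k/r$ and arbitrary phases. Then $\|y\|<1$. For two ring sizes $N'\ge N$, define $F:B\to Y$ by
\[
F_k=F_{k,N}\ \mbox{ if }w_k>0,\qquad F_k=F_{k,N'}\ \mbox{ if }w_k=0 .
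\]
Fix $N$ so large that $\eta_N<\frac34w_k/r$ for every nonzero $w_k$, and that $\|F-\Phi\|<1-\|y\|$ on $\partial B$ for every $N'\ge N$. This choice does not depend on the phases of $y$. The maps $\Phi+\theta(F-\Phi-y)$, $0\le\theta\le1$, do not vanish on $\partial B$. By (\ref{deg}), $F-y$ has nonzero degree on the boundary, and so $F=y$ at some point of $B$.

Consider such a point. If $w_k>0$, then $W_k/R\ge|F_k|=w_k/r$, and (\ref{eta}) forces $|Z_N(kL)|>\frac12$. Therefore
\begin{equation}\label{open}
\frac{W_k}R=\frac{w_k}r,\qquad \arg Z_N(kL)=\arg y_k .
\end{equation}
If $w_k=0$, then either $W_k=0$ or the twist expectation on the ring of size $N'$ vanishes. In both cases $W_k/R\le\eta_{N'}$.

Now let $N'\to\infty$ with $N$ fixed, and take a limit point in the compact set $B$. By continuity it satisfies (\ref{open}) for every nonzero $w_k$, and $W_k=0$ for all other $k$. It has $\sum_kW_k<R$, so by (\ref{cluster}) it does not lie on $\partial B$. Thus all $J_n>0$, and rescaling to $R=r$ gives a solution.

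The set of solutions is compact, since it is obtained from a closed subset of $B$ by the continuous rescaling factor $r/R$. On this set (\ref{eta}) gives $|Z_N(kL)|>\frac12$ for every $k$ with $w_k>0$. The phases of these numbers are smooth functions of $(J,v)$ near the set, because the ground states are nondegenerate. By (\ref{open}), they map the set onto a torus with one circle for each nonzero complex coordinate of $y$. A smooth map cannot increase Hausdorff dimension, which gives the bounds in (A) and (B).

Lastly, we show that (\ref{cond}) is necessary when all $J_n>0$. The difference $R-\sum_kW_k$ is the total increase of $\mu(\rho)$ between its jumps, so it suffices to show that $\mu$ is not constant on $(0,1/p)$. The ground state with one up spin has positive amplitudes $c_n$ of period $p$. Up to normalization they do not depend on $N$, and so $\mu_N(1)=h_-$. With $\kappa_n=c_{n+1}/c_n$, the eigenvalue equation for this state gives the operator identity
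\begin{gather*}
H_0-E_N(0)-h_-\sum_n\nu_n=\sum_nQ_n,\\
Q_n=\frac{J_n}2\left(\kappa_n\nu_n+\kappa_n^{-1}\nu_{n+1}-s^+_ns^-_{n+1}-s^-_ns^+_{n+1}+2\Delta_n\nu_n\nu_{n+1}\right).
\end{gather*}
Each $Q_n$ is nonnegative. It is strictly positive on two adjacent up spins, since $\kappa_n+\kappa_n^{-1}+2\Delta_n>0$.

Take a state of an open block of $2p$ sites that is annihilated by all the $Q_n$ inside the block. Divide the amplitude of each configuration $S$ by $\prod_{n\in S}c_n$. The result is unchanged by exchanges of neighbouring spins, and it vanishes when two up spins are adjacent. So the state contains at most one up spin. It follows that
\[
\sum_{\rm block}Q_n\ge\delta\Big(\sum_{\rm block}\nu_n-1\Big)
\]
for some $\delta>0$ independent of $N$. Adding $L/2$ disjoint blocks in the sector $M=L$, we obtain
\[
\frac1L\sum_{M=1}^L\mu_N(M)\ge h_-+\frac\delta2 .
\]
The mean of $\mu$ over $(0,1/p)$ therefore exceeds $\mu(+0)=h_-$. Hence $\sum_kW_k<R$, and the theorem is proved.

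The statement fails beyond either end of the anisotropy interval. At $\Delta_n=-1$ and $v_n=0$ the chain is a rotated isotropic ferromagnet, and $R=0$. For $\Delta>1$ the uniform chain has a plateau at $m=0$ \cite{YY}, and for odd $p$ this value is not in (\ref{oya}), so the widths $W_k$ no longer describe all plateaus.

In conclusion, the plateau widths of period-$p$ Heisenberg chains are restricted only by spin-reversal symmetry and by the length of the field interval between the saturated states. All $2^{\lfloor p/2\rfloor}$ symmetric patterns of open and closed plateaus occur with strictly positive interactions. For example, a Heisenberg chain of period $5$ can have plateaus at $m=\pm\frac1{10}$, of any width below the saturation field, and none at $m=\pm\frac3{10}$. The proof gives existence and does not supply formulae for the interactions. It also leaves open whether the uniform chain is the only periodic Heisenberg antiferromagnet with no plateau below saturation.

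\end{document}
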